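# A short proof that the Yamabe constant is continuous in the fine topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Große and Nardmann proved that, on any manifold of dimension at least three, the Yamabe constant depends continuously on the metric in the fine (Whitney) $C^2$-topology. We give a short proof that uses only a cutoff function, Hölder's inequality and a geometric series. The same argument gives continuity in the fine $C^1$-topology and local constancy of the Yamabe constant at infinity.

## 1. Introduction

Let $M$ be a nonempty, second countable smooth manifold without boundary, of dimension $n\ge3$. Put $p=\frac{2n}{n-2}$ and $a=\frac{4(n-1)}{n-2}$. A *test function* is a nonzero $v\in C_c^\infty(M,[0,\infty))$. For a smooth Riemannian metric $h$ with scalar curvature $s_h$, set

$$
Q_h(v)=\int_M\big(a|dv|_h^2+s_hv^2\big)\,d\mu_h,\qquad
E_h(v)=\frac{Q_h(v)}{\|v\|_{L^p(h)}^2}.
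$$

The *Yamabe constant* $Y(h)\in[-\infty,\infty)$ is the infimum of $E_h$ over all test functions. The *fine $C^k$-topology* on the space of metrics is generated by the sets $\{h: j^kh(M)\subset O\}$, where $O$ is open in the bundle of $k$-jets of metrics.

**Theorem 1** (Große–Nardmann [GN, Theorem 1.4]). *The map $Y$ is continuous in the fine $C^2$-topology.*

There is no assumption of compactness, completeness or bounded curvature, and the value $-\infty$ is allowed.

### Previous results

For closed $M$ the theorem is due to Bérard Bergery; see [B, Proposition 4.31]. For noncompact $M$, Akutagawa, Botvinnik, Kobayashi and Seshadri [ABKS, Proposition 3.2] proved continuity under uniform convergence of the metrics and their scalar curvatures, provided the limiting scalar curvature lies between two positive constants.

The only proof of the general theorem that I know of is the original one [GN, Sections 6–7]. Its substance is lower semicontinuity at a metric $g$. Writing $m_h=d\mu_h/d\mu_g$, it has three stages.

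1. It recursively constructs a global smooth function $\delta>0$ for which $\delta$, $\delta s_g$, $d\delta$ and $\Delta\delta$ are small in suitable Lebesgue norms.
2. It constructs a neighbourhood of $g$ on which the gradient of $((1-\delta)m_h)^{1/2}$ and the Laplacian of $(1-\delta)m_h$ satisfy integral estimates.
3. It replaces each test function $v$ by $((1-\delta)m_h)^{1/2}v$, expands, integrates by parts and estimates four error terms.

### What is new

The proof in Section 2 needs none of these stages. It rests on an observation about the single metric $g$: *if $Y(g)>-\infty$, then the Yamabe energy controls the $H^1$-norm of a normalized test function on each compact set.* The constants may grow arbitrarily fast with the compact set. This is harmless, because fine neighbourhoods can be made to shrink faster.

We can therefore compare $Q_h$ and $Q_g$ directly, on the same test function. The proof has no global auxiliary function, no derivatives of $m_h$ and no integration by parts. It uses neither conformal invariance nor a Sobolev inequality.

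Section 3, which is not needed for Theorem 1, shows that the same argument strengthens [GN, Theorems 1.4–1.6] from the fine $C^2$-topology to the coarser fine $C^1$-topology.

The ingredients are classical. Identity (1) below is the two-term IMS localization formula [CFKS, Theorem 3.2]. Inequality (5) is a relative form bound, in the spirit of [Ka, Chapter VI]. Related weighted estimates for nonnegative Schrödinger forms appear in [PT]. The argument for upper semicontinuity is the standard one, also used in [GN]. No result from these sources is assumed.

## 2. Proof of Theorem 1

Fix a metric $g$. Unmarked norms, integrals and covariant derivatives refer to $g$. Put $y=Y(g)$, and let $S$ be the set of test functions with $\|v\|_p=1$. By homogeneity, $Y(h)=\inf_{v\in S}E_h(v)$ for every metric $h$.

We use one standard property of the fine topology.

> **(F)** If $(K_i)$ is a locally finite family of compact sets and $r_i>0$, then the conditions "$\sum_{l\le k}|\nabla^l(h-g)|<r_i$ on $K_i$, for every $i$" define a fine $C^k$-neighbourhood of $g$.

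Indeed, the jets over $K_i$ that violate the $i$-th condition form a closed set, and a locally finite union of closed sets is closed.

**Lemma 2.** *Suppose $y>-\infty$. For each compact $K\subset M$ there is a constant $C_K>0$ such that*

$$
\int_K\big(|dv|^2+v^2\big)\le C_K\big(Q_g(v)-y+1\big)\qquad\text{for all }v\in S.
$$

*Proof.* Choose $\theta\in C_c^\infty(M,[0,\frac\pi2])$ equal to $\frac\pi2$ near $K$. For $v\in S$, put $u=v\sin\theta$ and $w=v\cos\theta$. Then $u^2+w^2=v^2$ and $|du|^2+|dw|^2=|dv|^2+v^2|d\theta|^2$, so

$$
Q_g(u)+Q_g(w)=Q_g(v)+a\int_M|d\theta|^2v^2. \tag{1}
$$

The function $f=a|d\theta|^2+(1-s_g)\sin^2\theta$ has compact support and does not depend on $v$. Since $u=v$ near $K$ and $a\ge1$, identity (1) and Hölder's inequality give

$$
\begin{aligned}
\int_K\big(|dv|^2+v^2\big)\le\int_M\big(a|du|^2+u^2\big)
&=Q_g(v)-Q_g(w)+\int_Mfv^2\\
&\le Q_g(v)-Q_g(w)+\|f\|_{n/2}.
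\end{aligned} \tag{2}
$$

As $0\le w\le v$, we have $Q_g(w)\ge y\|w\|_p^2\ge-|y|$. Since $Q_g(v)-y\ge0$, the constant $C_K=1+2|y|+\|f\|_{n/2}$ works. ∎

*Proof of Theorem 1.* With $m_h=d\mu_h/d\mu_g$, write

$$
Q_h(v)=\int_M q_h(dv,v), \tag{3}
$$

where $q_h(\xi,t)=m_h\,(a|\xi|_h^2+s_ht^2)$ is a quadratic form on $T^*M\oplus\mathbb R$. We measure such forms pointwise by $|q|=\max\{|q(\xi,t)|:|\xi|^2+t^2=1\}$. Both $m_h$ and $q_h$ are continuous functions of the $2$-jet of $h$. Hence:

> **(C)** If $h\to g$ in $C^2$ on a compact set, then $q_h\to q_g$ and $m_h\to1$ uniformly on that set.

In particular, $h\mapsto E_h(v)$ is continuous at $g$ for each test function $v$. The infimum $Y$ is therefore upper semicontinuous at $g$. If $y=-\infty$, this already means that $Y$ is continuous at $g$.

Suppose $y>-\infty$, and let $0<\varepsilon<1$. Cover $M$ by a locally finite family of compact sets $K_1,K_2,\dots$. By (F) and (C), there is a fine neighbourhood $\mathcal U$ of $g$ such that, for all $h\in\mathcal U$ and all $i$,

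$$
|q_h-q_g|\le\frac{2^{-i}\varepsilon}{C_{K_i}}
\quad\text{and}\quad
|m_h^{-1}-1|\le2^{-i}\varepsilon
\qquad\text{on }K_i. \tag{4}
$$

For $h\in\mathcal U$ and $v\in S$, Lemma 2 gives

$$
|Q_h(v)-Q_g(v)|\le\sum_i\frac{2^{-i}\varepsilon}{C_{K_i}}\int_{K_i}\big(|dv|^2+v^2\big)
\le\varepsilon\big(Q_g(v)-y+1\big). \tag{5}
$$

Consequently

$$
Q_h(v)-y\ge(1-\varepsilon)\big(Q_g(v)-y\big)-\varepsilon\ge-\varepsilon.
$$

Finally, $E_h(v)=\lambda Q_h(v)$ with $\lambda=\big(\int_M m_hv^p\big)^{-2/p}$. Since $\int_M v^p=1$ and $2/p<1$, (4) gives $|\lambda-1|\le\varepsilon$. Thus $E_h(v)\ge\lambda(y-\varepsilon)\ge y-\varepsilon(|y|+2)$. Taking the infimum over $v\in S$ yields

$$
Y(h)\ge Y(g)-\varepsilon\big(|Y(g)|+2\big)\qquad\text{for all }h\in\mathcal U. \tag{6}
$$

So $Y$ is also lower semicontinuous at $g$. ∎

## 3. Two by-products

### One derivative suffices

**Theorem 3.** *The map $Y$ is continuous in the fine $C^1$-topology.*

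*Proof.* The proof of Theorem 1 used only properties (3) and (C) of the forms $q_h$. It therefore suffices to find forms that satisfy (3) and are continuous functions of the $1$-jet of $h$. We use the classical splitting of scalar curvature into a divergence and first-order terms; compare [LL, Section 2.1].

The Levi-Civita connections of $h$ and $g$ differ by the tensor

$$
\Gamma^k_{ij}=\tfrac12h^{kl}(\nabla_ih_{jl}+\nabla_jh_{il}-\nabla_lh_{ij}).
$$

The standard formula for the Ricci tensor reads

$$
\operatorname{Ric}(h)_{ij}=\nabla_k\Gamma^k_{ij}-\nabla_i\Gamma^k_{kj}+B_{ij},
\qquad
B_{ij}=\operatorname{Ric}(g)_{ij}+\Gamma^k_{kl}\Gamma^l_{ij}-\Gamma^k_{il}\Gamma^l_{kj}.
$$

Contract with $A^{ij}=m_hh^{ij}$ and apply the product rule. This gives $m_hs_h=\operatorname{div}_gX+W$, where

$$
X^k=A^{ij}\Gamma^k_{ij}-A^{kj}\Gamma^l_{lj},\qquad
W=A^{ij}B_{ij}-(\nabla_kA^{ij})\Gamma^k_{ij}+(\nabla_iA^{ij})\Gamma^k_{kj}.
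$$

All of $A$, $X$ and $W$ are continuous functions of the $1$-jet of $h$. By the divergence theorem, (3) holds with

$$
q_h(\xi,t)=aA(\xi,\xi)-2t\,\xi(X)+Wt^2 .
$$

For these forms (C) holds with $C^1$ in place of $C^2$, and the rest of the proof is unchanged. ∎

### The Yamabe constant at infinity

For a nonempty open set $\Omega\subset M$, let $Y_\Omega(h)$ be the infimum of $E_h$ over test functions supported in $\Omega$. For noncompact $M$, Kim's *Yamabe constant at infinity* [Ki] is

$$
\overline Y(h)=\sup\{Y_{M\setminus K}(h):K\subset M\text{ compact}\}.
$$

The $C^2$ version of the next result is [GN, Theorems 1.5 and 1.6]. On compact $M$ the set $\{Y=-\infty\}$ is empty, by Hölder's inequality.

**Theorem 4.** *Let $M$ be noncompact. In the fine $C^1$-topology, $\overline Y$ is locally constant, and the set $\{Y=-\infty\}$ is open and closed.*

*Proof.* Keep the notation of Section 2, but use the forms $q_h$ from Theorem 3. Put $\Omega_j=M\setminus(K_1\cup\dots\cup K_j)$. By local finiteness, each compact set is disjoint from $\Omega_j$ for large $j$. Hence $\overline Y=\lim_jY_{\Omega_j}$.

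*Case $y>-\infty$.* Take $\mathcal U$ as in (4) with $\varepsilon=\frac12$, and let $h\in\mathcal U$. Then $Y(h)>-\infty$ by (6).

Let $v\in S$ be supported in $\Omega_j$, and put $R=Q_g(v)-y+1\ge1$. Only the sets $K_i$ with $i>j$ meet the support of $v$. The estimates of Section 2 therefore improve to

$$
|Q_h(v)-Q_g(v)|\le2^{-j}R,\qquad |\lambda-1|\le2^{-j}.
$$

Since $|Q_g(v)|\le(1+|y|)R$, we obtain

$$
|E_h(v)-E_g(v)|\le\lambda|Q_h(v)-Q_g(v)|+|\lambda-1|\,|Q_g(v)|\le\eta_jR,
$$

where $\eta_j=2^{-j}(3+|y|)$. Once $\eta_j<1$, taking infima over $v$ gives

$$
(1-\eta_j)\big(Y_{\Omega_j}(g)-y+1\big)\le Y_{\Omega_j}(h)-y+1\le(1+\eta_j)\big(Y_{\Omega_j}(g)-y+1\big).
$$

Letting $j\to\infty$ shows that $\overline Y(h)=\overline Y(g)$.

*Case $y=-\infty$.* Inequality (2) did not use the finiteness of $y$. Apply it with $K=K_1\cup\dots\cup K_j$. Then $w$ is supported in $\Omega_j$, so

$$
Q_g(v)\ge Q_g(w)-\|f\|_{n/2}\ge\min\{Y_{\Omega_j}(g),0\}-\|f\|_{n/2}\qquad\text{for all }v\in S.
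$$

This forces $Y_{\Omega_j}(g)=-\infty$ for every $j$. Choose test functions $v_j$ supported in $\Omega_j$ with $E_g(v_j)<-j$. Their supports form a locally finite family. By (F) and (C), the inequalities $E_h(v_j)<-j$ hold for all $j$ simultaneously on a fine $C^1$-neighbourhood of $g$. Since $v_j$ is supported in $\Omega_i$ whenever $j\ge i$, every $h$ in this neighbourhood has $Y_{\Omega_i}(h)=-\infty$ for all $i$. Hence $Y(h)=\overline Y(h)=-\infty$.

In both cases $\overline Y$ is constant near $g$. The two cases also show that $\{Y>-\infty\}$ and $\{Y=-\infty\}$ are both open. ∎
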